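\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\cell}{X^\circ}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Recognizing Schubert cells by height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:intro}

This paper gives a short proof of the theorem of Fomin and Zelevinsky
that describes a Schubert cell by a small number of conditions on
generalized Pl\"ucker coordinates. The proof compares weights by their
heights. It uses neither Schubert varieties nor the Bruhat order.

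\subsection{Formulation of the problem}
Throughout, $G$ is a simply connected semisimple group over
$\mathbb{C}$, and $r$ is its rank. We choose a Borel subgroup $B=HN$,
where $H$ is a maximal torus and $N$ is the unipotent radical, and we
write $W$ for the Weyl group. Each point of $G/B$ lies in exactly one
\emph{Schubert cell} $\cell_w=BwB/B$, $w\in W$. The
\emph{Pl\"ucker coordinates} $p_\gamma$ on $G/B$ are indexed by the
$W$-conjugates $\gamma$ of the fundamental weights.

\begin{problem}
\label{problem:short}
Given $w\in W$, find a short list of conditions, each of the form
$p_\gamma=0$ or $p_\gamma\neq0$, whose solution set is $\cell_w$.
\end{problem}

Fomin and Zelevinsky \cite[Theorem~4.8]{FZ} gave an explicit list of
$\operatorname{codim}\cell_w$ equations and at most $\min(r,\ell(w))$
inequalities, where $\ell(w)$ is the length of $w$. Their theorem
assumes that the fundamental weights are ordered \emph{economically},
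which can be arranged in types $A_r$, $B_r$, $C_r$ and $G_2$.

\subsection{Overview}
Section~\ref{sec:example} shows the argument for $SL_3$.
Section~\ref{sec:prelim} fixes notation and proves the one lemma we
need. The theorem is stated and proved in Section~\ref{sec:short}
(Theorem~\ref{th:main}).

The last two sections are supplements, and the proof of
Theorem~\ref{th:main} does not depend on them. In
Section~\ref{sec:recognition} we obtain the recognition algorithm
of~\cite{FZ} from the same lemma. In Section~\ref{sec:general} we show
that the same $\operatorname{codim}\cell_w$ equations work in every
type and for every ordering, provided that all $r$ inequalities are
imposed. We also recover the description in type~$D$ given
in~\cite{FZ}.

\subsection{Comments}
The only earlier proof of Theorem~\ref{th:main} that we know is the
original one, which has three stages. First, the coordinates that
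vanish on a Schubert variety are determined \cite[Lemma~3.4]{FZ}. This
uses limits along one-parameter subgroups, following Gelfand and
Serganova~\cite{GS}, together with the description of cell closures in
$G/B$ and $G/P$ by the Bruhat order. Second, Deodhar's
criterion~\cite{Deodhar} for the Bruhat order gives a preliminary
description of the cell \cite[Proposition~4.1]{FZ}. Third, a separate
argument removes the unnecessary inequalities.

We take two ingredients from that proof: the idea of looking at the
first fundamental weight on which two elements of $W$ disagree, and the
use of the reflection formula~\eqref{eq:reflection}.
Lemma~\ref{lem:lowest} is the classical triangularity of the action of
$N$, and its first assertion is proved in the same way
in~\cite{FZ}. Our contribution is the observation that these
ingredients already suffice. Height carries much less information than
the Bruhat order, but the weights that have to be compared differ by a
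multiple of a single root, and height detects the sign of that root.
The limits, the closure relations, Deodhar's criterion, the preliminary
description and the third stage can therefore all be omitted.

\section{Example: $G=SL_3$}
\label{sec:example}

Here $p_I(gB)$ is the minor of $g$ in the rows $I$ and the first $|I|$
columns. Left multiplication by $N$ adds multiples of lower rows to
upper ones. So at any point of $\cell_u$, the set
$\{u(1),\dots,u(i)\}$ has the largest sum among the $i$-element sets
$I$ with $p_I\neq0$.

For $w=213$, the conditions of Theorem~\ref{th:main} are
\[
p_2\neq0,\qquad p_3=0,\qquad p_{23}=0 .
\]
By the previous remark they hold on $\cell_w$. On any other cell
$\cell_u$, one of them fails, and it is found by looking at the first
position $i$ where $u(i)\neq w(i)$; see Table~\ref{table:sl3}. If
$u(i)>w(i)$, an equation fails. If $u(i)<w(i)$, an inequality fails.
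The general proof consists of the same two cases.

\begin{table}[ht]
\begin{tabular}{l|c|c|l}
$u$ & $i$ & comparison & condition that fails on $\cell_u$\\
\hline
$123$, $132$ & $1$ & $u(1)<w(1)$ & $p_2\neq0$\\
$312$, $321$ & $1$ & $u(1)>w(1)$ & $p_3=0$\\
$231$        & $2$ & $u(2)>w(2)$ & $p_{23}=0$
\end{tabular}
\medskip
\caption{Separating $\cell_{213}$ from the other cells}
\label{table:sl3}
\end{table}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Roots and weights}
Fix an ordering $\omega_1,\dots,\omega_r$ of the fundamental weights,
and number the simple roots $\alpha_i$ and the simple reflections $s_i$
accordingly. The \emph{height} is the linear function $\hgt$ on the
real span of the weights with $\hgt\alpha_i=1$ for all $i$. It is
positive on positive roots and negative on negative roots.

For a positive root $\alpha$, let $\mu(\alpha)$ be the least $i$ such
that $\alpha_i$ occurs in $\alpha$. If $\mu(\alpha)=i$, then for every
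$w\in W$,
\begin{equation}
\label{eq:reflection}
ws_\alpha\omega_i=w\omega_i-c\,w\alpha,
\qquad\text{where } c=(\omega_i,\alpha^\vee)>0 .
\end{equation}

Let $W_{[i,r]}$ be the subgroup generated by $s_i,\dots,s_r$. We use
the textbook fact that the stabilizer of a dominant weight is generated
by the simple reflections that fix it \cite[\S1.12]{Humphreys}. Applied
to $\omega_1+\dots+\omega_{i-1}$, it gives
\begin{equation}
\label{eq:stabilizer}
u\omega_j=w\omega_j\ \text{ for all } j<i
\quad\Longleftrightarrow\quad u\in wW_{[i,r]} .
\end{equation}
The case $i=r+1$ says that $w$ is determined by
$w\omega_1,\dots,w\omega_r$.

\subsection{Pl\"ucker coordinates}
Let $V_{\omega_i}$ be the irreducible representation of $G$ with
highest weight $\omega_i$. For $\gamma\in W\omega_i$, its
$\gamma$-weight space is a line, spanned by a vector $v_\gamma$. Define
$p_\gamma(g)$ by writing the component of weight $\gamma$ in
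$gv_{\omega_i}$ as $p_\gamma(g)v_\gamma$. Since $B$ rescales
$v_{\omega_i}$, whether $p_\gamma(g)$ vanishes depends only on the
point $x=gB$. We write $p_\gamma(x)=0$ or $p_\gamma(x)\neq0$
accordingly. For $u\in W$, we denote by $\bar u$ a representative of
$u$ in~$G$.

\begin{lemma}
\label{lem:lowest}
Let $x\in\cell_u$. Then $p_{u\omega_i}(x)\neq0$, and every other weight
$\gamma\in W\omega_i$ with $p_\gamma(x)\neq0$ has greater height than
$u\omega_i$.
\end{lemma}

\begin{proof}
Write $x=n\bar uB$ with $n\in N$. The vector $v=\bar uv_{\omega_i}$ is
nonzero and has weight $u\omega_i$. Since $n$ is the exponential of a
sum of positive root vectors, $nv-v$ is a sum of weight vectors whose
weights have greater height than $u\omega_i$.
\end{proof}

\section{Short descriptions of cells}
\label{sec:short}

We recall the hypothesis of the theorem, in the form given after
\cite[Definition~4.6]{FZ}.

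\begin{definition}
\label{def:economical}
The ordering of the fundamental weights is \emph{economical} if, for
each $i$, the map $\alpha\mapsto s_\alpha\omega_i$ takes
$\{\alpha>0:\mu(\alpha)=i\}$ bijectively onto
$W_{[i,r]}\omega_i\setminus\{\omega_i\}$.
\end{definition}

\begin{theorem}[Fomin--Zelevinsky]
\label{th:main}
Let the ordering be economical, and let $w\in W$. The cell $\cell_w$
consists of the points $x\in G/B$ that satisfy
\begin{align}
\label{eq:neq}
p_{w\omega_{\mu(\alpha)}}(x)&\neq0
&&\text{for all roots $\alpha>0$ with $w\alpha<0$,}\\
\label{eq:eq}
p_{ws_\alpha\omega_{\mu(\alpha)}}(x)&=0
&&\text{for all roots $\alpha>0$ with $w\alpha>0$.}
\end{align}
\end{theorem}

\begin{proof}
Let $x\in\cell_w$. Lemma~\ref{lem:lowest} gives \eqref{eq:neq}. It also
gives \eqref{eq:eq}, because for $w\alpha>0$ the weight
$ws_\alpha\omega_{\mu(\alpha)}$ has smaller height than
$w\omega_{\mu(\alpha)}$, by~\eqref{eq:reflection}.

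Now let $x\in\cell_u$ with $u\neq w$, and take the least $i$ with
$u\omega_i\neq w\omega_i$. By \eqref{eq:stabilizer} we have
$w^{-1}u\in W_{[i,r]}$. As the ordering is economical,
$u\omega_i=ws_\alpha\omega_i$ for some $\alpha>0$ with $\mu(\alpha)=i$.

If $w\alpha>0$, then \eqref{eq:eq} fails for $\alpha$, since
$p_{u\omega_i}(x)\neq0$ by Lemma~\ref{lem:lowest}.

If $w\alpha<0$, then $w\omega_i$ has smaller height than $u\omega_i$,
by \eqref{eq:reflection}. So $p_{w\omega_i}(x)=0$ by
Lemma~\ref{lem:lowest}, and \eqref{eq:neq} fails for $\alpha$.
\end{proof}

For completeness, we derive the resulting answer to
Problem~\ref{problem:short}, which is \cite[Corollary~4.9]{FZ}.

\begin{corollary}
\label{cor:ABCG}
In types $A_r$, $B_r$, $C_r$ and $G_2$, the ordering of
\cite{Bourbaki} is economical. Hence $\cell_w$ is defined by
$\dim(G/B)-\ell(w)$ equations and at most $\min(r,\ell(w))$
inequalities.
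\end{corollary}

\begin{proof}
There are $\dim(G/B)$ positive roots, and $w$ makes $\ell(w)$ of them
negative. This gives the two counts. By \eqref{eq:reflection}, the map
in Definition~\ref{def:economical} is always an injection into
$W_{[i,r]}\omega_i\setminus\{\omega_i\}$, so we only have to check that
it is onto. For $i=r$ the target is $\{s_r\omega_r\}$, so let $i<r$.

In type $A_r$, the target consists of the weights
$\omega_i-(\varepsilon_i-\varepsilon_j)$ with $j>i$, which come from
the roots $\varepsilon_i-\varepsilon_j$. In types $B_r$ and $C_r$, it
consists of the weights $\omega_i-(\varepsilon_i\pm\varepsilon_j)$ with
$j>i$, which come from the roots $\varepsilon_i\pm\varepsilon_j$, and
the weight $\omega_i-2\varepsilon_i$, which comes from the root
$\varepsilon_i$ or $2\varepsilon_i$. All these roots have $\mu=i$. In
type $G_2$, each coset $\{y,ys_2\}$ in the dihedral group $W$ contains
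a reflection $s_\alpha$ with $\alpha>0$. Then
$y\omega_1=s_\alpha\omega_1$, and $\mu(\alpha)=1$ unless
$y\omega_1=\omega_1$.
\end{proof}

Fomin and Zelevinsky point out that their results extend to
\emph{acceptable} binary vectors \cite[Definition~5.2]{FZ}. These are
the abstract vanishing patterns for which there is a $u\in W$ such
that, for each $i$, the weight $u\omega_i$ is the Bruhat-greatest
element of $W\omega_i$ marked as nonvanishing. Our proof covers this
case too. Indeed, the Bruhat order is generated by the relations
$w<ws_\alpha$ with $\alpha>0$ and $w\alpha>0$, and
$w\omega_i-ws_\alpha\omega_i$ is then a nonnegative multiple of
$w\alpha$. Hence
\begin{equation}
\label{eq:bruhat}
\gamma<\delta\ \text{ in the Bruhat order on } W\omega_i
\quad\Longrightarrow\quad \hgt\gamma>\hgt\delta .
\end{equation}
So acceptable vectors satisfy the conclusion of
Lemma~\ref{lem:lowest}, which is all that we used about~$x$.

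\section{Cell recognition}
\label{sec:recognition}

Suppose now that the cell of $x$ is unknown, and that we may test the
coordinates of $x$ for vanishing one at a time. The following procedure
is \cite[Algorithm~5.5]{FZ} with the weights scanned by height, which
by \eqref{eq:bruhat} is one of the scanning orders allowed there. As in
\cite[Algorithm~5.6]{FZ}, the last candidate is accepted without a
test.

\begin{algorithm}
\label{alg:height}
Start with $U=W$. For $i=1,\dots,r$, do the following.
\begin{enumerate}
\item List the set $U\omega_i$ as $\eta_1,\dots,\eta_m$, in order of
weakly increasing height.
\item Test $p_{\eta_1}(x),\dots,p_{\eta_{m-1}}(x)$ in turn. Stop at the
first nonzero one, and call its weight $\eta$. If all of them vanish,
put $\eta=\eta_m$.
\item Replace $U$ by $\{u\in U:u\omega_i=\eta\}$.
\end{enumerate}
Return $U$.
\end{algorithm}

\begin{proposition}
For $x\in\cell_w$, Algorithm~\ref{alg:height} returns $\{w\}$. If the
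ordering is economical, the coordinates it tests are exactly those in
\eqref{eq:neq} and~\eqref{eq:eq}.
\end{proposition}

\begin{proof}
Suppose that round $i$ starts with $U=wW_{[i,r]}$, as it does for
$i=1$. Then $\eta=w\omega_i$ by Lemma~\ref{lem:lowest}, and the round
ends with $U=wW_{[i+1,r]}$ by \eqref{eq:stabilizer}. This proves the
first claim.

For an economical ordering, the entries of the list other than
$w\omega_i$ are the weights $ws_\alpha\omega_i$ with $\mu(\alpha)=i$.
By \eqref{eq:reflection}, such an entry comes before $w\omega_i$ if
$w\alpha>0$, and after it if $w\alpha<0$. So the entries tested before
$w\omega_i$ are those in \eqref{eq:eq} with $\mu(\alpha)=i$. The entry
$w\omega_i$ is tested exactly when it is not last, that is, when it
occurs in~\eqref{eq:neq}.
\end{proof}

In particular, at most $\dim(G/B)$ tests are made in the economical
case. For $SL_n$ this number is~$\binom n2$.

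\section{On orderings that are not economical}
\label{sec:general}

In this section $G$ and the ordering are arbitrary. The first paragraph
of the proof of Theorem~\ref{th:main} still shows that \eqref{eq:neq}
and \eqref{eq:eq} hold on $\cell_w$. For the converse we use the next
lemma. Its proof is a local version of the theorem of Gelfand and
Serganova~\cite{GS} that the moment polytope of a torus orbit closure
has its edges parallel to roots. A closely related computation of the
Pl\"ucker coordinate attached to a reflection is made by Bergeron,
Gagnon, Spink and Tewari \cite[Section~9]{BGST}.

\begin{lemma}
\label{lem:ray}
Suppose that $x\in\cell_u$ satisfies \eqref{eq:eq}, and that
$p_{w\omega_j}(x)\neq0$ for all $j\leq i$. Then $u\omega_i=w\omega_i$.
\end{lemma}

\begin{proof}
Let $N_-$ be the unipotent subgroup opposite to $N$. By the Bruhat
decomposition $G=\bigsqcup_{y\in W}N_-\bar yB$, we can write
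$x=\bar wn\bar yB$ with $n\in N_-$. Let $j\leq i$. The weights that
occur in $n\bar yv_{\omega_j}$ have height at most $\hgt(y\omega_j)$,
and by hypothesis the highest weight $\omega_j$ is among them.
Therefore $y\omega_j=\omega_j$.

The root vectors of weight $-\alpha$ with $\mu(\alpha)\leq i$ span an
ideal in the Lie algebra of $N_-$. Those with $\mu(\alpha)>i$ span a
complementary subalgebra, which annihilates $v_{\omega_j}$ for
$j\leq i$. Hence $n=\exp(\xi)\,n'$, where $n'$ fixes
$v_{\omega_1},\dots,v_{\omega_i}$ and
\[
\xi=\sum_{\alpha\in A}f_\alpha ,
\qquad A\subset\{\alpha>0:\mu(\alpha)\leq i\},
\]
each $f_\alpha$ being a nonzero root vector of weight $-\alpha$. Put
$x'=\bar w\exp(\xi)B$. For $\gamma\in W\omega_j$ with $j\leq i$, it
follows that $p_\gamma(x)=0$ if and only if $p_\gamma(x')=0$. By
Lemma~\ref{lem:lowest}, it is now enough to show that $x'\in\cell_w$.
This holds if $w\alpha<0$ for all $\alpha\in A$, since then
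$\bar w\exp(\xi)\bar w^{-1}\in N$.

Suppose instead that the linear function $\lambda\mapsto\hgt(w\lambda)$
is positive somewhere on $A$. The cone generated by $A$ contains no
line, so this function is positive on one of its extreme rays. That ray
contains a unique root $\alpha\in A$, and $w\alpha>0$. Put
$j=\mu(\alpha)\leq i$ and $c=(\omega_j,\alpha^\vee)$. Since the ray is
extreme, $\alpha+\dots+\alpha$ is the only way to write $c\alpha$ as a
sum of elements of $A$. So the component of $\exp(\xi)v_{\omega_j}$ of
weight $s_\alpha\omega_j=\omega_j-c\alpha$ equals
$f_\alpha^cv_{\omega_j}/c!$. This is nonzero, because $v_{\omega_j}$ is
a highest weight vector of weight $c$ for the copy of
$\mathfrak{sl}_2$ attached to $\alpha$. Thus $p_{ws_\alpha\omega_j}$ is
nonzero at $x'$, and hence at $x$, contrary to~\eqref{eq:eq}.
\end{proof}

\begin{theorem}
\label{th:general}
In every type and for every ordering, $\cell_w$ is defined by the
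$\dim(G/B)-\ell(w)$ equations \eqref{eq:eq} together with the $r$
inequalities $p_{w\omega_i}(x)\neq0$.
\end{theorem}

\begin{proof}
These conditions hold on $\cell_w$ by Lemma~\ref{lem:lowest} and
\eqref{eq:reflection}. If they hold at $x\in\cell_u$, then
Lemma~\ref{lem:ray} gives $u\omega_i=w\omega_i$ for all $i$, so $u=w$.
\end{proof}

We finish with type $D_r$, $r\geq4$, ordered as in
\cite[Proposition~4.11]{FZ}. Thus
$\omega_i=\varepsilon_1+\dots+\varepsilon_i$ for $i\leq r-3$, and the
remaining three nodes of the Dynkin diagram are numbered consecutively
along the chain of type $A_3$ that they form.

\begin{proposition}
\label{prop:D}
With this ordering, $\cell_w$ is defined by \eqref{eq:neq},
\eqref{eq:eq}, and the equations $p_{w(\omega_i-2\varepsilon_i)}(x)=0$
for those $i\leq r-3$ such that $p_{w\omega_i}$ does not occur
in~\eqref{eq:neq}.
\end{proposition}

\begin{proof}
The orbit $W_{[i,r]}\omega_i$ consists of $\omega_i$, the weights
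$s_\alpha\omega_i$ with $\mu(\alpha)=i$, and, if $i\leq r-3$, the one
further weight $\omega_i-2\varepsilon_i$. If $i\leq r-3$ and
$p_{w\omega_i}$ does not occur in \eqref{eq:neq}, then both roots
$w(\varepsilon_i\pm\varepsilon_r)$ are positive. So
$\hgt(w\varepsilon_i)>0$, and the additional equation holds on
$\cell_w$ by Lemma~\ref{lem:lowest}.

Conversely, suppose that all the conditions hold at $x\in\cell_u$ with
$u\neq w$. Take the least $i$ with $u\omega_i\neq w\omega_i$. Then
$p_{w\omega_j}(x)\neq0$ for $j<i$, so Lemma~\ref{lem:ray} forces
$p_{w\omega_i}(x)=0$. Hence $p_{w\omega_i}$ does not occur in
\eqref{eq:neq}, and our equations give $p_\gamma(x)=0$ for every
$\gamma\neq w\omega_i$ in $wW_{[i,r]}\omega_i$. By
\eqref{eq:stabilizer}, $u\omega_i$ is such a weight. This contradicts
Lemma~\ref{lem:lowest}.
\end{proof}

In \cite[Proposition~4.11]{FZ}, the additional equation is imposed
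whenever $w(\omega_i-2\varepsilon_i)>w\omega_i$ in the Bruhat order.
All such equations hold on $\cell_w$, by \eqref{eq:bruhat} and
Lemma~\ref{lem:lowest}. They also include the equations of
Proposition~\ref{prop:D}: if $w$ keeps the orthogonal roots
$\beta=\varepsilon_i-\varepsilon_r$ and
$\beta'=\varepsilon_i+\varepsilon_r$ positive, then
$w<ws_\beta<ws_\beta s_{\beta'}$, and
$s_\beta s_{\beta'}\omega_i=\omega_i-2\varepsilon_i$. So
Proposition~\ref{prop:D} implies the description given there.

\end{document}
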